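\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{IA}{Theorem \ref{vanishing}}
\newtheorem*{IB}{Theorem \ref{obstruction}}
\newtheorem*{IC}{Theorem \ref{simplyconnected}}
\newtheorem*{ID}{Theorem \ref{rational}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\mub}{{\bar\mu}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Kodaira vanishing on almost K\"ahler manifolds]
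{Kodaira vanishing on almost K\"ahler manifolds and the size of the Nijenhuis tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Kodaira vanishing theorem for compact almost K\"ahler manifolds with integral symplectic class, under the single hypothesis $|\nabla J|^2<32\pi$. No bound on the curvature is needed, so the theorem restricts the underlying symplectic manifold. It gives a topological lower bound for the invariant $\inf_J\max|\nabla J|^2$ of Borthwick and Uribe. We show that this invariant is positive on simply connected manifolds of every even dimension at least eight, and on hyperbolic twistor spaces. In high dimensions there are rational varieties on which it becomes arbitrarily large under deformations of a K\"ahler form that keep the volume fixed.
\end{abstract}

\maketitle

\section{Introduction}

Every symplectic manifold carries compatible almost complex structures, and one may ask how close to K\"ahler the best of them can be. The failure of integrability is measured by the Nijenhuis tensor, or equivalently by $\nabla J$, or by the components $\mu$ and $\mub$ of $d=\mub+\delb+\del+\mu$.

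Cirici and Wilson \cite{CW} used the almost K\"ahler identities (see also \cite{BaTo}) to extend much of K\"ahler Hodge theory to harmonic forms of pure bidegree. The resulting obstructions concern a given $J$. In this paper we couple the same identities to a line bundle and obtain an obstruction that applies to all compatible $J$ at once.

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$ with $[\omega]$ integral, and let $\cL$ be a \emph{prequantum bundle}, that is, a Hermitian line bundle with a connection of curvature $-2\pi i\omega$. For a compatible $J$, let $D=\delb+\delb^*$ act on $(n,*)$-forms with values in $\cL^k$.

\begin{IA}
On any compact almost K\"ahler manifold with a prequantum bundle, every $\psi=\sum_q\psi_q$ with $\psi_q\in\cA^{n,q}(\cL^k)$ satisfies
\[
\|D\psi\|^2\geq\sum_q\int_M\Big(2\pi kq-\tfrac1{16}|\nabla J|^2\Big)|\psi_q|^2 .
\]
In particular, if $|\nabla J|^2<32\pi k$ everywhere, then $D$ is injective on $\cA^{n,\mathrm{odd}}(\cL^k)$.
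\end{IA}

For integrable $J$ this is Kodaira's theorem. In general, vanishing for large $k$ is due to Borthwick and Uribe \cite{BU1}, with extensions by Braverman \cite{Br} and Ma and Marinescu \cite{MM}. Their proofs use the Lichnerowicz formula, and the required size of $k$ depends on the curvature of $M$. Huang \cite{Hu} has applied the almost K\"ahler identities to vanishing theorems for $L^2$-harmonic forms, under conditions on a primitive of $\omega$.

The absence of curvature lets us vary $J$. After identifying the spectral density function of Guillemin and Uribe \cite{GU} as a multiple of $|\nabla J|^2$, Borthwick and Uribe \cite{BU2} introduced the symplectic invariant
\[
j(M,\omega):=\inf_J\ \max_M|\nabla J|^2
\]
and asked for an example with $j>0$. The invariant vanishes for K\"ahler forms and, as Abreu observed, for the Kodaira--Thurston manifold. The $L^2$ version of the question comes from work of Blair and Ianus \cite{BI} and L\^e and Wang \cite{LW}. It has a negative answer for every rational class, since Evans \cite{Ev} showed that $\inf_J\int|\nabla J|^2=0$. Put
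\[
\RR(M,\omega):=\int_M e^{[\omega]-c_1(M)}\,\Td(M).
\]
For a projective manifold this is the Euler characteristic of $K\otimes\cL$.

\begin{IB}
If $[\omega]$ is integral and $\RR(M,\omega)<0$, then $j(M,\omega)\geq32\pi$.
\end{IB}

Combined with the argument of Gromov and Lawson \cite{GL} for scalar curvature, the vanishing theorem also gives $j>0$ for the twistor space of every compact oriented hyperbolic manifold of even dimension at least four (Theorem \ref{twistor}). That proof depends on a large fundamental group. Our main applications show that no fundamental group is needed.

\begin{IC}
For every $n\geq4$ there is a compact simply connected symplectic $2n$-manifold with integral class and $\RR(M,\omega)<0$. Every compatible almost complex structure on it has $|\nabla J|^2\geq32\pi$ at some point.
\end{IC}

\begin{ID}
For every sufficiently large $n$ there is a smooth rational projective variety of complex dimension $n$ on which $j$ is unbounded among the symplectic forms of volume one that are deformation equivalent to a K\"ahler form.
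\end{ID}

Thus the positivity of $j$ cannot be read off from the smooth manifold, its Chern classes, or any other invariant of the symplectic deformation class. Our method gives no examples in dimension four and no simply connected ones in dimension six. We do not know whether the constant $32\pi$ is optimal.

Section \ref{SecPrelim} fixes notation. Section \ref{SecIds} derives the twisted identities and a formula for $D^2$. The vanishing theorem and its topological consequences are in Section \ref{SecVan}. Section \ref{SecTw} treats twistor spaces, and Section \ref{SecApp} contains the two simply connected constructions.

\section{Bundle-valued forms on almost K\"ahler manifolds}\label{SecPrelim}

Let $(M,\omega,J)$ be almost K\"ahler of dimension $2n$, with metric $g=\omega(\cdot,J\cdot)$ and Levi-Civita connection $\nabla$. We use the norm $|\nabla J|^2=\sum_{a,b}|(\nabla_{e_a}J)e_b|^2$, where $(e_a)$ is orthonormal. Let $\theta^1,\dots,\theta^n$ be a unitary coframe, so that $\omega=i\sum\theta^a\wedge\bar\theta^a$, and let $Z_1,\dots,Z_n$ be the dual frame.

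Let $E$ be a Hermitian bundle with a unitary connection of curvature $F$. The covariant differential on $\cA^{*,*}(E)$ splits as
\[
d_E=\mub+\delb+\del+\mu,
\]
with bidegrees $(-1,2)$, $(0,1)$, $(1,0)$ and $(2,-1)$. The operator $\mu$ is linear over functions and does not involve the connection. Explicitly,
\[
\mu=\sum_aN^a\wedge\iota_{\bar Z_a},\qquad N^a:=(d\bar\theta^a)^{2,0}.
\]
We set $|\mu|^2:=\sum_a|N^a|^2$. Brackets of operators are graded commutators, and $\Delta_\delta:=[\delta,\delta^*]$. Two components of the equation $d_E^2=F$ are
\begin{equation}\label{square}
[\del,\delb]+[\mu,\mub]=F^{1,1},\qquad \delb^2+[\del,\mub]=F^{0,2}.
\end{equation}

\begin{lem}\label{norms}
On any almost K\"ahler manifold:
\begin{enumerate}
\item $|\nabla J|^2=16|\mu|^2$.
\item $|\mu^*\psi|^2\leq|\mu|^2|\psi|^2$ pointwise, for all $\psi\in\cA^{n,*}(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Gamma_{abc}=g(\nabla_{Z_a}Z_b,Z_c)$, which is skew in $b,c$. Since $d\omega=0$, the only non-zero components of $\nabla\omega$ are $(\nabla_{Z_a}\omega)(Z_b,Z_c)=2i\Gamma_{abc}$ and their conjugates, and the cyclic sum of $\Gamma_{abc}$ vanishes. Hence
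\[
N^a(Z_b,Z_c)=-g([Z_b,Z_c],Z_a)=-\Gamma_{bca}-\Gamma_{cab}=\Gamma_{abc},
\]
and $|\nabla J|^2=8\sum_{a,b,c}|\Gamma_{abc}|^2=16|\mu|^2$.

For (2), choose the coframe at a point so that the $N^a$ are mutually orthogonal. Let $\Theta=\theta^1\wedge\dots\wedge\theta^n$. The $(n-2,0)$-forms $\Theta_a=(N^a\wedge)^*\Theta$ are mutually orthogonal, and $|\Theta_a|=|N^a|$. For $\psi=\Theta\wedge\phi$ we have $\mu^*\psi=\sum_a\bar\theta^a\wedge\Theta_a\wedge\phi$, so
\[
|\mu^*\psi|^2=\sum_a|N^a|^2\,|\bar\theta^a\wedge\phi|^2\leq|\mu|^2|\psi|^2.\qedhere
\]
\end{proof}

We will use some elementary properties of $j$ and $\RR$. The capacity of a ball of radius $r$ is $\pi r^2$.

\begin{lem}\label{basic}
For compact symplectic manifolds of dimension $2n$:
\begin{enumerate}
\item $j(M,c\omega)=j(M,\omega)/c$ for $c>0$, and $j$ does not increase on passing to a finite cover.
\item $\RR$ is multiplicative under products and is multiplied by the degree in a finite cover. It equals $1$ for a sphere of area $2$.
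\item Blowing up a ball of capacity $n$ preserves integrality and lowers $\RR$ by $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Only (3) needs comment. If $e$ is the exceptional class, the new symplectic class is $[\omega]-ne$ and the new canonical class is $K+(n-1)e$. The change in $\RR$ is local, so it can be computed on a projective manifold. There $K\otimes\cL$ is tensored with the ideal sheaf of a point.
\end{proof}

\section{Twisted almost K\"ahler identities}\label{SecIds}

Let $\Lambda$ be the adjoint of the Lefschetz operator $L=\omega\wedge{}$, so that $[L,\Lambda]=p+q-n$ in bidegree $(p,q)$.

\begin{prop}\label{ids}
The following identities hold on $\cA^{*,*}(E)$:
\begin{enumerate}
\item $[\Lambda,\delb]=-i\del^*$, $[\Lambda,\del]=i\delb^*$, $[\Lambda,\mub]=i\mu^*$ and $[\Lambda,\mu]=-i\mub^*$.
\item $\Delta_\delb+\Delta_\mu=\Delta_\del+\Delta_\mub+[iF^{1,1},\Lambda]$.
\end{enumerate}
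\end{prop}

\begin{proof}
For the trivial bundle, (1) is \cite[Proposition 3.1]{CW}. The operators involved have order at most one. So the general case follows on choosing a unitary frame of $E$ whose connection form vanishes at a given point.

By (1) and the Jacobi identity,
\[
[\Lambda,[\del,\delb]]=i\Delta_\delb-i\Delta_\del,\qquad
[\Lambda,[\mu,\mub]]=i\Delta_\mu-i\Delta_\mub.
\]
Adding these and using \eqref{square} gives (2).
\end{proof}

Identity (2) is the Akizuki--Nakano formula in this setting. On a compact manifold it shows that there are no non-zero $\delb$-$\mu$-harmonic forms in $\cA^{p,q}(\cL)$ for $p+q>n$. This has no immediate topological content, because those spaces do not compute an index. The operator $D=\delb+\delb^*$ does have an index, but $D^2\neq\Delta_\delb$. In bidegrees $(n,*)$ the difference completes a square.

\begin{prop}\label{Dsquare}
Let $R=\del^*-\mub:\cA^{n,*}(E)\to\cA^{n-1,*}(E)$. On $\cA^{n,*}(E)$ we have
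\[
D^2=R^*R-\mu\mu^*+[iF^{1,1},\Lambda]+F^{0,2}+(F^{0,2})^*.
\]
\end{prop}

\begin{proof}
The operators $\del$, $\mu$ and $\mub^*$ raise the first degree, so they vanish on $\cA^{n,*}(E)$. There, Proposition \ref{ids} gives
\[
\Delta_\delb=\del\del^*+\mub^*\mub-\mu\mu^*+[iF^{1,1},\Lambda],
\]
while \eqref{square} and its adjoint give
\[
\delb^2=F^{0,2}-\del\mub,\qquad(\delb^*)^2=(F^{0,2})^*-\mub^*\del^*.
\]
Add the three equations and note that $R^*R=\del\del^*+\mub^*\mub-\del\mub-\mub^*\del^*$.
\end{proof}

\section{The vanishing theorem and its topological consequences}\label{SecVan}

\begin{thm}\label{vanishing}
On any compact almost K\"ahler manifold with a prequantum bundle, every $\psi=\sum_q\psi_q$ with $\psi_q\in\cA^{n,q}(\cL^k)$ satisfies
\[
\|D\psi\|^2\geq\sum_q\int_M\Big(2\pi kq-\tfrac1{16}|\nabla J|^2\Big)|\psi_q|^2 .
\]
In particular, if $|\nabla J|^2<32\pi k$ everywhere, then $D$ is injective on $\cA^{n,\mathrm{odd}}(\cL^k)$.
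\end{thm}

\begin{proof}
For $E=\cL^k$ we have $iF=2\pi k\omega$. So $F^{0,2}=0$ and $[iF,\Lambda]=2\pi kq$ in bidegree $(n,q)$. Apply Proposition \ref{Dsquare}, discard $\|R\psi\|^2$, and use Lemma \ref{norms}.
\end{proof}

The operator $D:\cA^{n,\mathrm{even}}(E)\to\cA^{n,\mathrm{odd}}(E)$ has the symbol of the Dolbeault--Dirac operator twisted by $K\otimes E$. By the Atiyah--Singer theorem its index is
\begin{equation}\label{index}
\int_M\ch(E)\,e^{-c_1(M)}\,\Td(M).
\end{equation}

\begin{thm}\label{obstruction}
If $[\omega]$ is integral and $\RR(M,\omega)<0$, then $j(M,\omega)\geq32\pi$.
\end{thm}

\begin{proof}
If some compatible $J$ has $|\nabla J|^2<32\pi$ everywhere, then $D$ has no odd kernel for $E=\cL$. Its index $\RR(M,\omega)$ is then non-negative.
\end{proof}

The estimate survives a twist of small curvature.

\begin{cor}\label{almostflat}
Suppose that $[\omega]$ is integral and $\max|\nabla J|^2<32\pi$. There is $\epsilon>0$ such that
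\[
\int_{M'}\ch(W)\,e^{[\omega]-c_1}\,\Td(M')\geq0
\]
for every finite cover $M'\to M$ and every Hermitian bundle $W\to M'$ with a unitary connection whose curvature has norm less than $\epsilon$ in the lifted metric.
\end{cor}

\begin{proof}
Take $E=\cL\otimes W$ in Proposition \ref{Dsquare}. The new terms have norm at most $C_n\epsilon$. If this is less than $2\pi-\max|\mu|^2$, there is again no odd kernel, and \eqref{index} applies.
\end{proof}

\begin{cor}
If $\omega$ is exact on the universal cover of $M$ and $j(M,\omega)=0$, then $(-1)^n\int_M\Td(M)\geq0$.
\end{cor}

\begin{proof}
For each real $t>0$, the lift of $t\omega$ has a prequantum bundle on the universal cover. By the twisted $L^2$-index theorem \cite[\S2.3]{Gr}, the $L^2$-index of $D$ is $\RR(M,t\omega)$. Choose $J$ with $\max|\nabla J|^2<32\pi t$. The estimate of Theorem \ref{vanishing} extends to $L^2$ forms by completeness, so $\RR(M,t\omega)\geq0$. Let $t\to0$ and use $\int e^{-c_1}\Td=(-1)^n\int\Td$.
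\end{proof}

\begin{rmk}
The maximum norm cannot be replaced by the $L^2$ norm in Theorem \ref{obstruction}. The examples of Section \ref{SecApp} have $\RR<0$, yet by \cite{Ev} they have compatible structures with $\int|\nabla J|^2$ arbitrarily small.
\end{rmk}

\section{Hyperbolic twistor spaces}\label{SecTw}

For $m\geq2$, the twistor space $\tilde Z=SO_0(2m,1)/U(m)$ of $\HH^{2m}$ is a coadjoint orbit. So the twistor space $\pi:Z\to X$ of a compact oriented hyperbolic $2m$-manifold is symplectic \cite{Re,FP2}. We normalize $\omega$ so that the lines in the fibres $SO(2m)/U(m)$ have area one.

We recall the following facts from \cite{FP2}. As a complex bundle, $TZ=V\oplus H$. Here $H$ is $\pi^*TX$ with its tautological complex structure, and $V\cong\Lambda^2H^*$ is the vertical bundle. Moreover
\[
c_1(H)=-2[\omega],\qquad c_1(Z)=(2m-4)[\omega].
\]
The square root of $\det H^*$ is a $\Spin(2m,1)$-equivariant prequantum bundle on $\tilde Z$.

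The real Pontryagin classes of $X$ vanish, so $\Td(H)=e^{c_1(H)/2}\pi^*\hat A(X)=e^{-[\omega]}$. Also $\pi_*\Td(V)=1$, as for any bundle of flag manifolds \cite{BH}. Therefore
\begin{equation}\label{push}
\pi_*\Big(e^{(2m-3)[\omega]-c_1(Z)}\,\Td(Z)\Big)=\pi_*\Td(V)=1.
\end{equation}

\begin{thm}\label{twistor}
The twistor space of any compact oriented hyperbolic $2m$-manifold, $m\geq2$, satisfies $j(Z,\omega)\geq32\pi(2m-3)$.
\end{thm}

\begin{proof}
The preimage of $\pi_1X$ in $\Spin(2m,1)$ is finitely generated and linear, hence residually finite. By Lemma \ref{basic} we may pass to a finite cover, and so assume that $\pi_1X$ lifts to $\Spin(2m,1)$. Then $[\omega]$ is integral. Suppose that some $J$ has $\max|\nabla J|^2<32\pi$ for the form $(2m-3)\omega$.

Finite covers $X'$ of $X$ contain arbitrarily large embedded balls. So they admit maps $f:X'\to S^{2m}$ of degree one with arbitrarily small Lipschitz constant. Fix a bundle $W_0$ on $S^{2m}$ with $\int\ch(W_0)=-1$. The projection $\pi$ is Lipschitz for the metric of $J$, with the same constant on all covers. Hence $W=\pi^*f^*W_0$ has arbitrarily small curvature. By \eqref{push}, the integral in Corollary \ref{almostflat} equals $-1$, a contradiction.
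\end{proof}

From now on $m=2$. Equation \eqref{push} then gives
\begin{equation}\label{RRzero}
\RR(Z,\omega)=0.
\end{equation}
Fine and Panov \cite{FP1,FP2} identified $\tilde Z$ with the small resolution of the conifold. We need the following form of their result. Let
\[
\mathcal R=\{(u,v)\in\CC^2\times\CC^2:\ \pi|u|^2-\pi|v|^2=1\}/S^1
\]
be the symplectic quotient for the action $(tu,t^{-1}v)$. It carries an action of $\mathsf K=SU(2)\times SU(2)$.

\begin{lem}\label{model}
Fix $o\in\HH^4$ and identify its stabilizer in $\Spin(4,1)$ with $\mathsf K$. There is a $\mathsf K$-equivariant symplectomorphism $\tilde Z\cong\mathcal R$ under which $\pi|v|^2=\sinh^2(r/2)$, where $r$ is the distance from $o$ in $\HH^4$. The point reflection at $o$ acts by $v\mapsto-v$. Moreover, $\tilde Z$ contains symplectic balls of every capacity.
\end{lem}

\begin{proof}
Both spaces are the homogeneous bundle $\mathsf K\times_{U(1)\times SU(2)}\CC^2$, for $\tilde Z$ by the Cartan decomposition. Identify them radially so that $s:=\sinh^2(r/2)$ equals $\pi|v|^2$. This is a diffeomorphism, since $\sinh(r/2)$ is odd in $r$ with positive derivative.

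On $\mathcal R$, the two components of the moment map lie on the coadjoint spheres of areas $1+s$ and $s$. On $\tilde Z$, the moment map along the geodesic in the direction $e_1$ is a constant multiple of
\[
\cosh r\,e_{12}+e_{34}=(1+s)(e_{12}+e_{34})+s(e_{12}-e_{34}),
\]
so its components lie on the same spheres. In both cases the first component points to the base point in $\mathsf K/(U(1)\times SU(2))$. The second is fixed by the circle stabilizing a radial ray, which determines it up to sign. The sign is determined because the Hamiltonian of that circle is constant along the ray. So the moment maps agree. The generic orbits have codimension one, so the moment map determines the invariant symplectic form.

The point reflection is the action of $(1,-1)\in\mathsf K$. Finally, the slice where $u_1$ is real and positive gives a Darboux chart onto $\{\pi|u_2|^2<1+\pi|v|^2\}\subset\CC^3$. This domain contains arbitrarily large round balls.
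\end{proof}

\section{Applications to simply connected manifolds}\label{SecApp}

Both constructions kill the fundamental group by taking a finite quotient. Theorem \ref{obstruction} does not allow us to rescale $\omega$ afterwards. So the singularities must be resolved with an integral class, and this requires large neighbourhoods of the fixed points.

\subsection{Integral resolutions}

Let a finite group $G$ act on a compact symplectic manifold $Y$ and on a prequantum bundle, preserving the connection. Suppose that the points with non-trivial stabilizer form connected submanifolds $S$ of codimension at least four, with disjoint neighbourhoods $U_S$ permuted by $G$. Assume that:
\begin{enumerate}
\item[(a)] $U_S$ has a Hamiltonian circle action of period one, free outside $S$, with proper Hamiltonian $h:U_S\to[0,3)$ and $h^{-1}(0)=S$. The functions $h$ are compatible with the action of $G$.
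\item[(b)] The stabilizer of $U_S$ has order two and acts by the half-turn of this circle.
\end{enumerate}

\begin{lem}\label{cut}
There are numbers $\delta_S\in\{1,2\}$ such that cutting $Y/G$ along the levels $h=\delta_S$ gives a compact symplectic manifold $M$ with integral class. The group $\pi_1M$ is the quotient of the orbifold fundamental group of $Y/G$ by the normal subgroup generated by the local involutions.
\end{lem}

\begin{proof}
The circle $S^1/\{\pm1\}$ acts freely on $(U_S\setminus S)/\{\pm1\}$. So removing $\{h<\delta\}$ and collapsing the boundary orbits gives a smooth symplectic manifold \cite{Le}.

The prequantum bundle descends to the free part of $Y/G$. It descends further to the cut when its holonomy around the collapsed circles is trivial. The involution acts on the bundle over $S$ by a constant sign $\varepsilon_S$. An orbit at level $\delta$ bounds an invariant disc of area $\delta$ centred on $S$. The holonomy around its image in the quotient is therefore $\varepsilon_Se^{\pm\pi i\delta}$. Take $\delta_S=2$ if $\varepsilon_S=1$, and $\delta_S=1$ otherwise.

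The complement of the exceptional divisors in $M$ has the orbifold fundamental group of $Y/G$, because the $S$ have codimension at least four. The meridians of these divisors are the local involutions.
\end{proof}

\subsection{Examples in dimension at least eight}

Let $\mathsf W$ be the reflection group of the right-angled $120$-cell in $\HH^4$. The product of the four reflections at a vertex is the point reflection at that vertex. The normal subgroup generated by these point reflections has finite index. Indeed, two adjacent vertices share three facets, so their remaining two reflections become equal in the quotient. Moving along edges, we see that the quotient is generated by four commuting involutions.

Let $\Gamma\subset\Spin(4,1)$ be the preimage of this normal subgroup. It is a cocompact lattice. Both lifts of a point reflection are involutions, and $\Gamma$ is generated by finitely many such lifts $s_1,\dots,s_l$.

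Fix a large number $\rho$. By residual finiteness, $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index whose image lies in $[\mathsf W,\mathsf W]$ and whose non-trivial elements move every point of $\HH^4$ by more than $\rho$. The group $G=\Gamma/\Gamma_0$ acts on $Z=\Gamma_0\backslash\tilde Z$ and on its prequantum bundle.

\begin{lem}\label{fixed}
If $\rho$ is large, then $Z$ contains a symplectic ball of capacity $5$. Moreover, the fixed set of each $s_i$ in $Z$ is a union of twistor fibres with disjoint neighbourhoods modelled on $\{\pi|v|^2<3\}\subset\mathcal R$, on which $s_i$ acts by $v\mapsto-v$.
\end{lem}

\begin{proof}
An element of $s_i\Gamma_0$ with a fixed point in $\HH^4$ is conjugate in $\mathsf W$ to a product of distinct commuting generators. Its class in $\mathsf W/[\mathsf W,\mathsf W]=(\Z/2)^{120}$ is that of $s_i$. So there are four factors, and the element is a point reflection.

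If two such reflections have centres $o\neq o'$, their product lies in $\Gamma_0$ and moves $o$ by $2d(o,o')$. Hence $d(o,o')>\rho/2$. Both claims now follow from Lemma \ref{model}.
\end{proof}

\begin{thm}\label{simplyconnected}
For every $n\geq4$ there is a compact simply connected symplectic $2n$-manifold with integral class and $\RR(M,\omega)<0$. Every compatible almost complex structure on it has $|\nabla J|^2\geq32\pi$ at some point.
\end{thm}

\begin{proof}
The last assertion follows from Theorem \ref{obstruction}. Taking products with spheres of area $2$, we may assume that $n=4$.

\emph{Step 1: an integral symplectic $8$-manifold.} Let
\[
\Delta=\langle t_1,\dots,t_{2l}\mid t_i^2,\ t_1\cdots t_{2l}\rangle
\]
be the orbifold group of a sphere with $2l$ points of order two. Define a surjection $\varphi:\Delta\to\Gamma$ by $\varphi(t_{2i-1})=\varphi(t_{2i})=s_i$. The induced map to $G$ defines a connected branched $G$-cover $C\to S^2$. Its non-trivial stabilizers are the conjugates of the groups $\langle s_i\rangle$.

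Pull back to $C$ a line bundle of large degree on $S^2$. Choose an invariant area form $\omega_C$ in its class, for which the ramification points have standard discs $\{\pi|z|^2<3\}$ with disjoint closures, permuted by $G$. Averaging gives an invariant prequantum connection. By Lemma \ref{fixed}, the diagonal action on $Y=Z\times C$ satisfies (a) and (b) with $h=\pi|v|^2+\pi|z|^2$. Let $M_0$ be the manifold given by Lemma \ref{cut}.

\emph{Step 2: $\pi_1M_0$ is finite.} The orbifold fundamental group of $Y/G$ is
\[
\{(\gamma,t)\in\Gamma\times\Delta:\ \gamma\equiv\varphi(t)\bmod\Gamma_0\}=\Gamma_0\rtimes\Delta,
\]
where $\Delta$ embeds by $t\mapsto(\varphi(t),t)$. The elements $(\varphi(t_i),t_i)$ are local involutions. So $\pi_1M_0$ is a quotient of $\Gamma_0/[\Gamma_0,\Gamma]$. This is a finitely generated abelian group of rank
\[
\dim H_1(\Gamma_0;\mathbb Q)_G=\dim H_1(\Gamma;\mathbb Q)=0,
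\]
since $\Gamma$ is generated by involutions.

\emph{Step 3: making $\RR$ negative.} Choose a small disc $B\subset C$ that is disjoint from its translates and from the discs of Step 1. Then $Z\times B$ embeds in $M_0$. Let $\tau\geq0$ be a $2$-form with compact support in $B$ and integral one. For a positive integer $a$, add $a\tau$ to the symplectic form on $Z\times B$, and call the result $\omega_a$.

The class changes by $a$ times the Poincar\'e dual of $Z$, so it remains integral. Since $Z$ has trivial normal bundle, \eqref{RRzero} gives
\[
\RR(M_0,\omega_a)=\RR(M_0,\omega_0)+a\,\RR(Z,\omega)=\RR(M_0,\omega_0).
\]
On the other hand, $B$ now contains $\lfloor a/5\rfloor$ disjoint discs of area $5$. By Lemma \ref{fixed}, $(M_0,\omega_a)$ contains as many disjoint balls of capacity $5$. Blow up a ball of capacity $4$ inside each. By Lemma \ref{basic}, the result has integral class and
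\[
\RR=\RR(M_0,\omega_0)-\lfloor a/5\rfloor,
\]
which is negative for large $a$. Its fundamental group is still finite, and its universal cover is the required manifold.
\end{proof}

\subsection{Deformations of K\"ahler forms on rational varieties}

We start from a toric bundle over a curve whose adjoint direct image has negative slope. We make the bundle flat, using perfectness of the Hamiltonian group as Kotschick and Morita \cite{KM} do. We then amplify the slope by fibre products, following Viehweg \cite{Vi}.

Let $(\mathbb F,\omega_{\mathbb F})$ be the toric Hirzebruch surface with moment polygon
\[
P=\{(x,y):\ 0\leq y\leq1,\ |x|\leq1+y\}.
\]
Let $\iota$ be the half-turn of the circle action with Hamiltonian $x$, and let $\gamma$ be the circle action with Hamiltonian $y$. The edge directions $(1,0)$ and $(\pm1,1)$ have odd first coordinate, so $\iota$ has exactly four fixed points.

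The barycentre of $P$ is $(0,5/9)$. For $k$ a positive multiple of $9$, let $\mathcal N_k$ be the equivariant line bundle on $\mathbb F$ with polygon $k(P-(0,5/9))$. The weights of $H^0(\mathbb F,K\otimes\mathcal N_k)$ are the interior lattice points of this polygon, and the higher cohomology vanishes. The interior of $kP$ has $2(k+y)-1$ lattice points at each height $y=1,\dots,k-1$. So the number of weights and their mean height are
\begin{equation}\label{futaki}
d_k=(k-1)(3k-1),\qquad
\frac{5k(2k-1)}{6(3k-1)}-\frac{5k}9=-\frac{5k}{18(3k-1)}.
\end{equation}
That the second number has a non-zero limit reflects the non-zero Futaki invariant of $\mathbb F$.

Let $\Sigma\to\PP^1$ be a hyperelliptic curve of genus $g$. Let $\mathcal F\to\Sigma$ be the holomorphic $\mathbb F$-bundle associated, through $\gamma$, with the pull-back of $\mathcal O(\pm1)$. Let $\sigma$ act on $\mathcal F$ by the hyperelliptic involution on the base and by $\iota$ on the fibre. The bundle $\mathcal N_k$ induces a $\sigma$-equivariant line bundle on $\mathcal F$, which we denote by the same symbol. Its first Chern class is $k$ times the coupling class, the unique extension of $[\omega_{\mathbb F}]$ with cube zero.

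The direct image $\mathcal E_k$ of $K_{\mathcal F/\Sigma}\otimes\mathcal N_k$ is a sum of $d_k$ line bundles, one for each weight. The pull-back of $\mathcal O(1)$ has degree two. By \eqref{futaki}, we can fix the sign in $\mathcal O(\pm1)$, independently of $k$ and $g$, so that
\begin{equation}\label{slope}
\frac{\deg\mathcal E_k}{d_k}=-\frac{5k}{9(3k-1)}<-\frac5{27}.
\end{equation}

\begin{lem}\label{flat}
For some $g\geq2$, the Hamiltonian bundle $\mathcal F\to\Sigma$ has a $\sigma$-invariant flat symplectic connection.
\end{lem}

\begin{proof}
By Banyaga's theorems \cite{Ba}, $\Ham(\mathbb F)$ is simple and its universal cover $\tilde H$ is perfect. Let $\tilde\iota\in\tilde H$ be a lift of $\iota$. The elements
\[
(f\tilde\iota f^{-1})(f'\tilde\iota^{-1}f'^{-1}),\qquad f,f'\in\tilde H,
\]
form a set closed under inversion and conjugation. Since $\iota$ is not central, the subgroup they generate surjects onto $\Ham(\mathbb F)$. The quotient of $\tilde H$ by this subgroup is therefore abelian, and hence trivial. So any $c\in\pi_1\Ham(\mathbb F)$ can be written as
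\[
c=\prod_{i=1}^{2g+2}f_i\,\tilde\iota^{\,(-1)^{i+1}}f_i^{-1}
\]
for some $g\geq2$. In $\Ham(\mathbb F)$, the involutions $f_i\iota f_i^{-1}$ have product one. They define a flat bundle over the orbifold $O=\Sigma/\sigma$.

Remove from $O$ a small disc that contains no orbifold point. The orbifold group of the remainder is a free product of $2g+2$ groups of order two. Represent the $f_i$ by paths $f_i(s)$ starting at the identity. The involutions $f_i(s)\iota f_i(s)^{-1}$ define a family of flat bundles over the remainder. This family identifies our bundle there with $(\Sigma\times\mathbb F)/(\sigma\times\iota)$.

As $s$ varies, the holonomy around the boundary circle traces a loop representing $c$. So our flat bundle is obtained from $(\Sigma\times\mathbb F)/(\sigma\times\iota)$ by regluing over the disc with $c^{\pm1}$, where the sign depends only on conventions. The bundle $\mathcal F/\sigma$ is obtained in the same way by regluing with $\gamma^{\pm1}$. It remains to choose $c$ accordingly.
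\end{proof}

\begin{thm}\label{rational}
For every sufficiently large $n$ there is a smooth rational projective variety of complex dimension $n$ on which $j$ is unbounded among the symplectic forms of volume one that are deformation equivalent to a K\"ahler form.
\end{thm}

\begin{proof}
It suffices to find, in one such deformation class, integral forms with $\RR<0$ and arbitrarily large volume. These have $j\geq32\pi$ by Theorem \ref{obstruction}, and rescaling to volume one multiplies $j$ by the $n$th root of the volume. Taking a product with a sphere of area $2$, we may assume that $n=2r+1$ is odd.

Fix $g$ as in Lemma \ref{flat}. The flat connection extends $\omega_{\mathbb F}$ to a closed $\sigma$-invariant form $\eta$ on $\mathcal F$ that vanishes in the horizontal directions. Since $\eta^3=0$, it represents the coupling class. Fix an even integer $a>3(2g+2)$. Let $\tau$ be an invariant area form on $\Sigma$ of area $a$, with disjoint standard discs of area $3$ about the Weierstrass points. Let
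\[
r>\tfrac{27}5(a+g),
\]
and let $Y$ be the $r$-fold fibre product of $\mathcal F$ over $\Sigma$, with the diagonal involution $\sigma$. For $k$ a positive multiple of $9$, put
\[
\omega_k=k(\eta_1+\dots+\eta_r)+\tau,
\]
where $\eta_i$ is the pull-back of $\eta$ from the $i$th factor. Over a disc in $\Sigma$ this is a product form, so it is symplectic. Its class is that of an equivariant line bundle, namely the product of the $r$ copies of $\mathcal N_k$ with the pull-back of $\mathcal O(a/2)$ from $\PP^1$. Averaging gives an invariant prequantum connection.

\emph{Step 1: $\omega_k$ deforms to a K\"ahler form.} The projective manifold $Y$ has an invariant K\"ahler form $\omega'$ with the same restriction to the fibres as $\omega_k$, obtained by minimal coupling. The forms $\omega_k+t\tau$ and $\omega'+t\tau$ are symplectic for all $t\geq0$. For large $t$ so is the segment between them, by Thurston's argument \cite{Th}. This gives a path of $\sigma$-invariant symplectic forms from $\omega_k$ to $\omega'$.

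\emph{Step 2: the Riemann--Roch number of $Y$.} By Step 1 we may compute with the complex structure. Riemann--Roch on $\Sigma$ for $\mathcal E_k^{\otimes r}$, together with \eqref{slope}, gives
\begin{equation}\label{RRY}
\RR(Y,\omega_k)=d_k^r\Big(a+g-1+r\,\frac{\deg\mathcal E_k}{d_k}\Big)\leq-d_k^r.
\end{equation}

\emph{Step 3: the quotient.} The involution has $(2g+2)4^r$ fixed points in $Y$, all isolated. Over each of the discs of area $3$, the flat connection identifies $(Y,\omega_k)$ equivariantly with the product of the disc and $(\mathbb F,k\omega_{\mathbb F})^r$. For large $k$, the fixed points therefore have disjoint Darboux balls of capacity $3$ on which $\sigma=-1$. Lemma \ref{cut} gives an integral symplectic manifold $M_k$.

Choose an invariant compatible almost complex structure on $Y$ and an invariant Hermitian connection on $TY$, both standard on these balls. They descend to $M_k$ away from the cuts. They extend over each cut in a way that depends only on $n$ and on $\delta\in\{1,2\}$. Comparing Chern--Weil integrals, we get
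\[
\RR(M_k)=\tfrac12\RR(Y,\omega_k)+O(1)\qquad\text{as }k\to\infty.
\]
By \eqref{RRY} this is negative for large $k$. The volume of $M_k$ tends to infinity.

\emph{Step 4: the variety.} Let $M$ be the quotient by $\sigma$ of the complex blow-up of $Y$ at the fixed points. It is smooth and projective. A Zariski open subset of $M$ is a torsor under a split algebraic torus over an open subset of $\PP^1$, so $M$ is rational.

Shrink the levels of the cuts, and then follow the path of Step 1, cutting along small equivariant Darboux balls. This deforms $M_k$ to a small cut of the K\"ahler orbifold $(Y/\sigma,\omega')$, which is deformation equivalent to a K\"ahler form on $M$. The K\"ahler forms on $M$ form a convex set, so all the $M_k$ lie in one deformation class.
\end{proof}

\begin{rmk}
The lower bound for $n$ in Theorem \ref{rational} is not explicit, because Banyaga's theorems give no bound for the genus in Lemma \ref{flat}.
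\end{rmk}

\end{document}
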